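\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness of the 3-D semigeostrophic system]
{On the global well-posedness of the 3-D semigeostrophic system with large data in a deformation field}
\author{Claude}
\date{Autonomous unpublished manuscript}
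\maketitle

\begin{abstract}
Given a steady hyperbolic deformation flow, however weak, and a smooth compactly supported disturbance of the dual density, however large, we prove that the 3-D semigeostrophic system has a unique global smooth solution provided that the disturbance varies slowly enough along the axis of dilatation. The same holds for all nearby data. The Hessian of the potential stays bounded from above and below for all time, so that no front forms, while the gradient of the dual density grows exactly at the strain rate. Thus the absence of interior frontal collapse in the two-dimensional model of Hoskins and Bretherton persists for these three-dimensional flows. Finally, we prove global well-posedness for small disturbances of arbitrary shape.
\end{abstract}

\noindent{\sl Keywords:} Semigeostrophic system, Monge--Amp\`ere equation, frontogenesis, large global solutions

\smallskip
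\noindent{\sl AMS Subject Classification (2020):} 35Q86, 35J96, 76U60

\section{Introduction}

This paper deals with global smooth solutions of the three-dimensional semigeostrophic system
\begin{equation}\label{SG}
\left\{\begin{array}{l}
\pa_t\na P+(u\cdot\na)\na P=J(\na P-x),\qquad (t,x)\in\R^+\times\R^3,\\
\dv u=0,\qquad P(t,\cdot)\ \text{is convex},
\end{array}\right.
\end{equation}
where $Jv=(-v_2,v_1,0)$, $u$ is the velocity, and $P-\frac12(x_1^2+x_2^2)$ is the geopotential. The geostrophic wind is $J(\na P-x)$, and the potential temperature is $\pa_3P$. This system is a standard model for atmospheric fronts, which appear as discontinuities of $\na P$; see \cite{Hos,Cul}. In terms of the Legendre transform $\Psi$ of $P$ and of the dual density $\rho$, which is the inverse of the potential vorticity, it reads
\begin{equation}\label{dual}
\left\{\begin{array}{l}
\pa_t\rho+J(y-\na\Psi)\cdot\na\rho=0,\qquad (t,y)\in\R^+\times\R^3,\\
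\det\na^2\Psi=\rho,\qquad \Psi(t,\cdot)\ \text{is convex},\\
\rho|_{t=0}=\rho_0.
\end{array}\right.
\end{equation}

Benamou and Brenier \cite{BB} constructed global weak solutions of the dual problem. Weak solutions in physical space were obtained by Cullen and Feldman \cite{CF} in Lagrangian form, and by Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF1,ACDF2} in Eulerian form. Loeper \cite{Loe} proved the local existence of classical periodic solutions; see \cite{CCF} for a variable Coriolis parameter. For periodic data near a constant, the best lifespan estimate that we know of is the following recent one.

\begin{thm}[Armegioiu \cite{Arm}]
Let $\omega_0\in C^{1,\al}(\mathbb T^2)$ have zero mean. There is $c>0$ such that, for small $\varepsilon$, the classical solution of the planar periodic system with $\rho_0=1+\varepsilon\omega_0$ exists at least up to the time $c\,\varepsilon^{-1}\log(1/\varepsilon)$.
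\end{thm}

Whether smooth solutions exist for all time is a well-known open problem; see \cite{Fig2}. The obstacle is that the Hessian of a solution of the Monge--Amp\`ere equation can be as large as a power of the H\"older norm of the density \cite{FJM}, whereas the Laplacian loses only a logarithm. (The preprint \cite{pre} asserts long-time existence on the torus by means of a Hessian bound which is linear in the Dini norm. Such a bound conflicts with the examples of \cite{FJM}.) Special global solutions have been studied, such as the elliptical flows of McCann and Oberman \cite{MO} and the rotating waves considered by Mooney and Sen \cite{MS}. None of the results above gives global classical solutions for an open set of data.

The classical setting for this question is that of Hoskins and Bretherton \cite{HB}, in which a deformation field compresses a disturbance in one horizontal direction and stretches it in the other. They took the disturbance independent of the along-front variable, so that the dual density is known explicitly at all times. They found that a discontinuity forms in finite time at a rigid boundary, and argued that it cannot start in the interior if the potential vorticity is smooth. When the disturbance also depends on the along-front variable, the dual density is moved by its own velocity, and frontal instabilities appear. Their suppression by strain was studied at the linear level by Dritschel, Haynes, Juckes and Shepherd \cite{DHJS} and by Bishop and Thorpe \cite{BT}. Our aim is to settle the nonlinear problem for long fronts of any amplitude.

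Let $A$ be a positive definite symmetric $3\times3$ matrix, and $A_h$ its upper left $2\times2$ block. Then $\Psi=\frac12Ay\cdot y$, $\rho=\det A$ is a steady solution of \eqref{dual}, with velocity $J(I-A)y$. We assume that this flow is hyperbolic, and that it is attained at infinity:
\begin{equation}\label{hyp}
\det(I-A_h)=-\gamma^2\ \ \text{with}\ \ \gamma>0,\qquad
\lim_{|y|\to\infty}\Bigl(\Psi(t,y)-\frac12Ay\cdot y\Bigr)=0 .
\end{equation}
For instance, the wind $(-Sx_1,Sx_2,0)$ with $0<S<1$ gives $\gamma=S/\sqrt{1-S^2}$. A vertical shear is also allowed. The matrix $J(I-A)$ has the eigenvalues $-\gamma,\gamma,0$. We fix corresponding left eigenvectors $\ell_-,\ell_+,e_3$, and for $\delta\in(0,1]$ we set
\begin{equation}\label{coord}
a(t,y)=\bigl(e^{\gamma t}\,\ell_-\cdot y,\ \delta e^{-\gamma t}\,\ell_+\cdot y,\ y_3\bigr).
\end{equation}
These coordinates are constant along the steady flow. We consider the data
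\begin{equation}\label{data}
\rho_0(y)=\det A\,\bigl(1+f_0(a(0,y))\bigr).
\end{equation}
For small $\delta$, they vary slowly along the axis of dilatation. Our main result is as follows.

\begin{thm}\label{thm1}
Let $A$ satisfy \eqref{hyp}, and let $F\in C_c^\infty(B_R)$ with $F>-1$. There exist an integer $s$ and positive constants $\eta_0,\delta_0,K$ with the following property. If $0<\delta\le\delta_0$ and $f_0\in C_c^\infty(B_R)$ satisfies $\|f_0-F\|_{H^s}\le\eta_0$, then \eqref{dual}, \eqref{hyp}, \eqref{data} has a unique global solution. It is smooth on $[0,\infty)\times\R^3$, and
\begin{equation}\label{pinch}
K^{-1}A\le\na^2\Psi(t,y)\le KA\qquad\text{for all}\ t\ge0,\ y\in\R^3 .
\end{equation}
Moreover, $\rho(t,y)=\det A\,(1+f(t,a(t,y)))$ with $\Supp f(t)\subset B_{R+1}$, and there is $f_\infty\in C_c^\infty(\R^3)$ such that
\begin{equation}\label{scat}
\sup_{t\ge0}\,e^{\gamma t/2}\|f(t)-f_\infty\|_{H^m}<\infty\qquad\text{for every}\ m .
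\end{equation}
In particular, $e^{-\gamma t}\|\na\rho(t)\|_{L^\infty}$ has a finite limit, which is positive unless $f_0=0$.
\end{thm}

Uniqueness holds on each interval $[0,T]$, among the solutions for which $\Psi(t)\in C^2$ and $\rho-\det A\in C([0,T];H^4)$ has compact support.

\begin{rmk}
The supremum and the positive infimum of $\rho_0$ are arbitrary, and $\gamma$ may be as small as one wishes. The cross-section of the disturbance is arbitrary too, and it may change completely from one end of the front to the other. In particular, \eqref{pinch} is not a smallness property: the ratio of the extreme values of $\det\na^2\Psi$ can be any number larger than one.
\end{rmk}

For small disturbances, no slow variation is needed.

\begin{thm}\label{thm2}
Let $A$ satisfy \eqref{hyp}, let $R>0$ and $\delta=1$. There exist an integer $s$ and $\eta_0>0$ such that all the conclusions of Theorem \ref{thm1} hold, with $K=2$, for every $f_0\in C_c^\infty(B_R)$ with $\|f_0\|_{H^s}\le\eta_0$.
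\end{thm}

In the original variables, we obtain the following statement.

\begin{col}\label{col1}
The solutions given by Theorems \ref{thm1} and \ref{thm2} correspond to global smooth solutions $(P,u)$ of \eqref{SG} with $K^{-1}A^{-1}\le\na^2P\le KA^{-1}$. Hence the gradients of the geostrophic wind and of the potential temperature are bounded uniformly in space and time.
\end{col}

\begin{rmk}
We do not solve the global regularity problem for arbitrary data. The proof needs $\gamma>0$, and it says nothing about the torus, about domains with boundary, or about large disturbances which are not elongated.
\end{rmk}

\noindent{\bf Scheme of the proof and organization of the paper.}
In the coordinates \eqref{coord} the steady flow disappears, but the Monge--Amp\`ere operator degenerates as $t\to\infty$. In Section 2, we solve this equation uniformly in the degeneracy, by perturbing the planar solutions on the cross-sections of the front. In Section 3, we show that the induced velocity decays exponentially at the cost of four derivatives, and that it is bounded with no loss in a mixed norm. In Section 4, we deduce that the $H^m$ norms grow at a rate which is \emph{independent of $m$}. This is the key point: after interpolation with a sufficiently high norm, the decay beats the growth, and the velocity belongs to $L^1(\R^+;W^{5,\infty})$. The two theorems are proved in Section 5, and the corollary in Section 6. The Appendix contains the facts that we need about the planar Monge--Amp\`ere equation.

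Several ingredients come from earlier work. Slowly varying data were used by Chemin and Gallagher \cite{CG} to construct large solutions of the Navier--Stokes equations. Following the background flow and trading regularity for decay is the basic device of inviscid damping \cite{BM}. The planar inequality \eqref{planar} goes back to Bernstein, see \cite{Tal}, and estimates for operators whose coefficients are rough in two variables were proved by Dong and Krylov \cite{DK}.

\medskip
\noindent{\bf Notations:} Unless otherwise indicated, derivatives and norms refer to the variable $a\in\R^3$. We write $H^\infty=\bigcap_mH^m$, and $B_R$ is the open ball of radius $R$ centred at the origin. The space $L^pL^q$ is $L^p(\R_{a_1};L^q(\R^2_{a_2,a_3}))$, and $\|h\|_*=\|h\|_{L^1}+\|h\|_{L^1L^2}$. Since $H^2(\R^2)\subset L^\infty$, one has
\begin{equation}\label{prod}
\begin{aligned}
&\|h_1h_2\|_{L^2}+\|h_1h_2\|_*\le C\|h_1\|_{L^2}\|h_2\|_{H^2},\\
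&\|h_1h_2\|_{L^2}\le C\|h_1\|_{L^\infty L^2}\|h_2\|_{H^2}.
\end{aligned}
\end{equation}
A constant $C$ depends only on $A,\ell_\pm,R,F$, and a constant $C_m$ may depend on $m$ as well. Neither depends on $t$, on $\delta$, or on the parameter $\ka$ introduced below. For Theorem \ref{thm2} we take $F=0$.

\section{Basic estimates}

We first rewrite the system. Apply the Gram--Schmidt process to $\ell_-,e_3,\ell_+$, with the scalar product given by $A^{-1}$. This yields linear coordinates $z$ such that $Ay\cdot y=|z|^2$, the form $\ell_-\cdot y$ depends only on $z_1$, and $y_3$ depends only on $(z_1,z_3)$. For $\ka=(\ka_1,\ka_2)\in(0,1]^2$, let $a=(\ka_1^{-1}\ell_-\cdot y,\ka_2\,\ell_+\cdot y,y_3)$. Then
\begin{equation}\label{D}
D:=\na_z=\Theta\,(\ka_1^{-1}\pa_1,\ \ka_2\pa_2,\ \pa_3)^T,\qquad \Theta_{21}=\Theta_{31}=\Theta_{23}=0,
\end{equation}
for a fixed invertible matrix $\Theta$. The symbol of $D$ is $i\zeta$, with $\zeta=\Theta(\xi_1/\ka_1,\ka_2\xi_2,\xi_3)^T$. The coordinates \eqref{coord} correspond to
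\[
\ka(t)=(e^{-\gamma t},\ \delta e^{-\gamma t}).
\]
Write $\Psi=\frac12Ay\cdot y+\psi$ and $\rho=\det A\,(1+f)$. Since $J\na_y\psi\cdot\na_y\rho=\det(\na_y\psi,\na_y\rho,e_3)$, the system \eqref{dual} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\pa_tf+V\cdot\na f=0,\qquad V=\sigma\dfrac{\ka_2}{\ka_1}\,(\pa_2\psi,-\pa_1\psi,0),\\[2mm]
\det(I+D^2\psi)=1+f,\qquad I+D^2\psi>0,\qquad \psi\to0\ \text{at infinity},
\end{array}\right.
\end{equation}
with $\ka=\ka(t)$ and $\sigma=\det(\ell_-,\ell_+,e_3)$. For given $f>-1$, the second line has at most one $C^2$ solution. Indeed, the difference of two solutions satisfies a linear elliptic equation without lower order terms, and the maximum principle applies.

Let $\cR_\ka$ be the Fourier multiplier with matrix symbol $\zeta\otimes\zeta/|\zeta|^2$, and set
\[
\cM_\ka(g)=\det(I+\cR_\ka g)-1=g+Q(\cR_\ka g).
\]
Here $Q$ is a sum of monomials of degree two and three, and $\|\cR_\ka g\|_{H^m}=\|g\|_{H^m}$. The vector $\ka_1\zeta$ is continuous in $\ka\in[0,1]^2$, and it does not vanish if $\xi_1\ne0$. By dominated convergence, $\cR_\ka$ therefore extends to a family which is strongly continuous on $[0,1]^2$ in every $H^m$. For $\ka_1=0$ one has $\cR_\ka g=g\,e_1\otimes e_1$.

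Suppose that $\ka\in(0,1]^2$, that $f\in H^4$ has compact support, and that $g\in H^4$ satisfies $\cM_\ka(g)=f$ and $I+\cR_\ka g>0$. Then $g=f-Q(\cR_\ka g)\in L^1$, so that $\hat\psi=-|\zeta|^{-2}\hat g$ is integrable. The function $\psi$ is the solution of the second line of \eqref{sys}, and $D^2\psi=\cR_\ka g$. We also note that
\begin{equation}\label{diff}
\begin{aligned}
&\cM_\ka(g)-\cM_\ka(g')=U(g,g'):\cR_\ka(g-g'),\\
&U(g,g'):=\int_0^1\cof\bigl(I+\cR_\ka(\tau g+(1-\tau)g')\bigr)\,d\tau .
\end{aligned}
\end{equation}
By the Piola identity, $\sum_iD_iU_{ij}(g,g')=0$.

The following lemma inverts the linearized operator uniformly in $\ka$.

\begin{lem}\label{lin}
For each $N\ge1$ there are $c_N,C_N>0$ with the following property. Let $\ka\in(0,1]^2$, and let $U$ be a symmetric matrix field with $U-I\in H^4$ and
\begin{equation}\label{adm}
\sum_iD_iU_{ij}=0,\qquad N^{-1}I\le U\le NI,\qquad \ka_2^{2/3}\|U-I\|_{H^2}\le c_N .
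\end{equation}
Then the operator $L_Uh=U:\cR_\ka h$ satisfies
\begin{equation}\label{L2}
\|h\|_{L^2}\le C_N\|L_Uh\|_{L^2}.
\end{equation}
If $m\ge4$ and $U-I\in H^m$, then $L_U$ is an isomorphism of $H^m$, and the norm of its inverse is bounded in terms of $N$, $m$ and $\|U-I\|_{H^m}$.
\end{lem}

\begin{proof}
We start with a planar inequality. Let $B,H$ be symmetric $2\times2$ matrices with $N^{-1}I\le B\le NI$. Applying the identity $(\tr X)^2=|X|^2+2\det X$ to $X=B^{1/2}HB^{1/2}$, we get
\[
N^2(B:H)^2\ge\frac{(B:H)^2}{\det B}\ge N^{-4}|H|^2+2\det H .
\]
If $H\in L^2$ is a Hessian with respect to two variables, then $\det H$ has zero integral. Hence, for every measurable field $B$ as above,
\begin{equation}\label{planar}
\|H\|_{L^2}\le N^3\|B:H\|_{L^2}.
\end{equation}

It suffices to prove \eqref{L2} with the norms taken in the variable $z$, since this multiplies both sides by the same factor. By density, we may assume that $h=\Delta_z\phi$ for a Schwartz function $\phi$. Then $L_Uh=\sum D_i(U_{ij}D_j\phi)$, and two integrations by parts give
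\[
\int L_Uh\;D_2^2\phi\,dz=\int U\,DD_2\phi\cdot DD_2\phi\,dz+\int(D_2U)\,D\phi\cdot DD_2\phi\,dz .
\]
By \eqref{D}, $D_2=\Theta_{22}\ka_2\pa_2$, and $dz$ is a fixed multiple of $(\ka_1/\ka_2)\,da$. Therefore
\[
\|D_2U\|_{L^3_z}\le C\ka_2^{2/3}\ka_1^{1/3}\|\pa_2U\|_{L^3}\le Cc_N .
\]
The Sobolev inequality gives $\|D\phi\|_{L^6_z}\le C\|D^2\phi\|_{L^2_z}=C\|h\|_{L^2_z}$, and we obtain
\begin{equation}\label{along}
\|DD_2\phi\|_{L^2_z}\le N\bigl(\|L_Uh\|_{L^2_z}+Cc_N\|h\|_{L^2_z}\bigr).
\end{equation}
Next, apply \eqref{planar} to the submatrices $B$ of $U$ and $H$ of $D^2\phi$ with indices in $\{1,3\}$. As $|B:H|\le|L_Uh|+CN|DD_2\phi|$, we infer from \eqref{along} that
\[
\|h\|_{L^2_z}=\|D^2\phi\|_{L^2_z}\le CN^5\bigl(\|L_Uh\|_{L^2_z}+c_N\|h\|_{L^2_z}\bigr).
\]
This proves \eqref{L2} if $c_N$ is small.

For $1\le|\al|\le m$, the product laws in Sobolev spaces give
\[
\|\pa^\al L_Uh-L_U\pa^\al h\|_{L^2}\le C_m\|U-I\|_{H^m}\|h\|_{H^{|\al|-1}} .
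\]
Together with \eqref{L2} and an induction on $|\al|$, this bounds $\|h\|_{H^m}$ by a multiple of $\|L_Uh\|_{H^m}$. The same bound holds for $I+\tau(U-I)$, $0\le\tau\le1$, and $L_I$ is the identity. The method of continuity shows that $L_U$ is onto.
\end{proof}

We next solve the equation in the limit $\ka_2=0$.

\begin{lem}\label{cross}
For every $\lambda\in[0,1]$ there are $G_\lambda\in H^4(\R^3)$ and $c_\lambda>0$ such that $\cM_{(\lambda,0)}(G_\lambda)=F$ and $I+\cR_{(\lambda,0)}G_\lambda\ge c_\lambda I$.
\end{lem}

\begin{proof}
For $\lambda=0$ we take $G_0=F$. If $\lambda>0$, then $\zeta_2=0$, and $\cR_{(\lambda,0)}$ acts only on $(a_1,a_3)$. After a linear change of these two variables, it is the planar operator $\na^2\Delta^{-1}$, placed in the rows and columns $1$ and $3$. For each fixed $a_2$, Proposition \ref{propA} thus provides a solution $G(a_2)\in H^4(\R^2)$ for which $I+\cR_{(\lambda,0)}G(a_2)$ is positive definite. This matrix is continuous and tends to $I$ at infinity, so it is uniformly positive.

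By the planar version of \eqref{diff} and by \eqref{planar}, the solution is unique in this class. In particular, it vanishes for $|a_2|\ge R$. By \eqref{planar} and the last paragraph of the preceding proof, the linearized operator is an isomorphism of $H^4(\R^2)$. The implicit function theorem and uniqueness then show that $G\in C_c^\infty(\R;H^4(\R^2))\subset H^4(\R^3)$. Uniform positivity in $a_2$ follows by compactness.
\end{proof}

We can now state the main result of this section. Given $K\ge1$ and $K_1>0$, we denote by $\cG_\ka$ the convex set of all $g$ with
\[
\|g\|_{H^4}\le K_1,\qquad K^{-1}I\le I+\cR_\ka g\le KI .
\]
It contains $0$.

\begin{prop}\label{ell}
There are constants $K,K_1$ and $\eta,\delta_1\in(0,1]$, depending only on $\Theta$ and $F$, such that the following holds for all $\ka\in(0,1]\times(0,\delta_1]$.
\begin{itemize}
\item[(i)] For $g,g'\in\cG_\ka$, the field $U(g,g')$ satisfies \eqref{adm} with $N=K^2$.
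\item[(ii)] If $\|f-F\|_{H^4}\le\eta$, then $\cM_\ka(g)=f$ has a unique solution $g\in\cG_\ka$. If $f\in H^\infty$, then $g\in H^\infty$.
\end{itemize}
When $F=0$, one can take $\delta_1=1$ and $K=2$.
\end{prop}

\begin{proof}
For $g,g'\in\cG_\ka$, the eigenvalues of $U(g,g')$ lie in $[K^{-2},K^2]$, and
\[
\|U(g,g')-I\|_{H^4}\le C(K_1+K_1^2).
\]
So (i) holds as soon as $\delta_1^{2/3}(K_1+K_1^2)$ is small in terms of $K$. The uniqueness in (ii) then follows from \eqref{diff} and \eqref{L2}.

If $F=0$, we take $K=2$, $\delta_1=1$, $K_1$ small and $\eta=K_1/2$. The map $g\mapsto f-Q(\cR_\ka g)$ is then a contraction of the ball of radius $K_1$ in $H^4$, and this ball is contained in $\cG_\ka$.

In general, fix $\lambda\in[0,1]$ and let $G=G_\lambda$. As $\ka\to(\lambda,0)$, strong continuity gives $\cR_\ka G\to\cR_{(\lambda,0)}G$ and $\cM_\ka(G)\to F$ in $H^4$. Hence, for $\ka\in(0,1]^2$ near $(\lambda,0)$, we have $I+\cR_\ka G\ge\frac12c_\lambda I$, and Lemma \ref{lin} applies to $U(G,G)$. The corresponding operator $L$ has an inverse on $H^4$ which is bounded uniformly in $\ka$. The equation $\cM_\ka(G+h)=f$ reads
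\[
h=L^{-1}\bigl(f-\cM_\ka(G)\bigr)-L^{-1}\bigl(\cM_\ka(G+h)-\cM_\ka(G)-Lh\bigr).
\]
The last bracket contains only terms which are quadratic or cubic in $\cR_\ka h$. We can thus choose $r_\lambda>0$, independent of $\ka$, such that on the ball $\|h\|_{H^4}\le r_\lambda$ the last term is $\frac12$-Lipschitz and $I+\cR_\ka(G+h)\ge\frac14c_\lambda I$. The first term has norm at most $r_\lambda/2$ if $\|f-F\|_{H^4}\le\eta_\lambda$ and $\ka$ lies in a neighbourhood $O_\lambda$ of $(\lambda,0)$, both chosen small enough. The contraction principle then gives a solution.

Finitely many of the sets $O_\lambda$ cover $[0,1]\times\{0\}$, and hence cover $[0,1]\times[0,\delta_1]$ for some $\delta_1>0$. They determine $K$, $K_1$ and $\eta$. We then decrease $\delta_1$ so that (i) holds.

Finally, let $f\in H^\infty$, and suppose that $g\in H^m$ for some $m\ge4$. Then $\pa_jg\in L^2$ solves $L_U\pa_jg=\pa_jf$ with $U=U(g,g)\in I+H^m$. By Lemma \ref{lin}, $L_U$ is injective on $L^2$ and onto $H^m$, so that $g\in H^{m+1}$.
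\end{proof}

\begin{rmk}\label{time}
Let $\delta\le\delta_1$ and $\ka=\ka(t)$. Suppose that $f\in C^k([0,T];H^m)$ for all $m$, that $f$ has compact support, and that $\|f(t)-F\|_{H^4}\le\eta$. Then all the space derivatives of $\psi$ are of class $C^k$ in time. Indeed, in the variable $z$ the map $\Delta_z\psi\mapsto\det(I+D^2\psi)-1$ does not depend on $t$, and its derivative at the solution is an isomorphism of $H^m$. The implicit function theorem gives a local $C^k$ branch of solutions $g$ in $H^m$, hence also in $L^1$ because $g=f-Q(D^2\psi)$. By the maximum principle, the potentials of this branch are those given by Proposition \ref{ell}.
\end{rmk}

\section{The decay estimate for the velocity field}

Throughout this section, $\ka\in(0,1]\times(0,\delta_1]$, and $f\in H^\infty$ satisfies
\begin{equation}\label{class}
\Supp f\subset B_{R+1},\qquad\|f-F\|_{H^4}\le\eta .
\end{equation}
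We denote by $g$ the solution given by Proposition \ref{ell}, by $\psi$ its potential and by $V$ the field in \eqref{sys}. We set $Z=\cR_\ka g$ and $U=U(g,g)$. In the next lemma, it is essential that the constant in front of $\pa^\al f$ does not depend on $\al$.

\begin{lem}\label{tame}
For every multi-index $\al$ of length $m$,
\begin{equation}\label{g}
\|\pa^\al g\|_{L^2}+\|\pa^\al g\|_*\le
\begin{cases}
C\|f\|_{H^4}&\text{if}\ m\le4,\\
C\|\pa^\al f\|_{L^2}+C_m\|f\|_{H^{m-1}}&\text{if}\ m\ge5.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By the support condition, $\|\pa^\al f\|_*\le C\|\pa^\al f\|_{L^2}$. Since $f=U(g,0):\cR_\ka g$, Lemma \ref{lin} gives $\|g\|_{H^4}\le C\|f\|_{H^4}$. If $m\le4$, we differentiate $g=f-Q(Z)$. In each resulting product, one factor carries at most four derivatives and the others at most two. So \eqref{prod} and $\|g\|_{H^4}\le K_1$ give \eqref{g}.

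Let $m\ge5$. Differentiating the determinant, we find
\begin{equation}\label{dal}
U:\pa^\al Z=\pa^\al f-\cC_\al .
\end{equation}
Here $\cC_\al$ is a linear combination of products of entries of $\pa^\beta Z$, $\pa^{\beta'}Z$ and $\pa^{\beta''}(I+Z)$, with
\[
\beta+\beta'+\beta''=\al,\qquad m-1\ge|\beta|\ge|\beta'|\ge\max(1,|\beta''|).
\]
By \eqref{prod}, the $L^2$ norm and the norm $\|\cdot\|_*$ of such a product are bounded by
\[
C\|g\|_{H^{p_1}}\|g\|_{H^{p_2}}\bigl(1+\|g\|_{H^{p_3}}\bigr),\qquad(p_1,p_2,p_3)=(|\beta|,|\beta'|+2,|\beta''|+2).
\]
The three indices lie in $[2,m-1]$ and their sum is $m+4$. It follows that $\sum_i\max(p_i-4,0)\le m-5$. Interpolating between $H^4$ and $H^{m-1}$, and using $\|g\|_{H^4}\le K_1$, we obtain
\[
\|\cC_\al\|_{L^2}+\|\cC_\al\|_*\le C_m\|g\|_{H^{m-1}} .
\]
The left-hand side of \eqref{dal} is $L_U\pa^\al g$. Hence \eqref{L2} yields
\[
\|\pa^\al g\|_{L^2}\le C\|\pa^\al f\|_{L^2}+C_m\|g\|_{H^{m-1}},
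\]
and the $L^2$ part of \eqref{g} follows by induction on $m$. As $\tr Z=g$, we also deduce from \eqref{dal} that
\[
\pa^\al g=\pa^\al f-\cC_\al-(U-I):\pa^\al Z .
\]
By \eqref{prod}, the norm $\|\cdot\|_*$ of the last term is at most $C\|U-I\|_{H^2}\|\pa^\al g\|_{L^2}$. This completes the proof.
\end{proof}

\begin{prop}\label{vel}
For all $m\ge0$ and all $\al$, one has
\begin{align}
\|V\|_{W^{m,\infty}}&\le C_m\,\ka_2^{1/2}\|f\|_{H^{m+4}},\label{decay}\\
\|\pa^\al V\|_{L^\infty L^2}&\le C\|\pa^\al g\|_* .\label{trace}
\end{align}
If $f'\in H^4$ also satisfies \eqref{class} and has velocity $V'$, then
\begin{equation}\label{lip}
\|V-V'\|_{L^\infty L^2}\le C\|f-f'\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Write $\xi'=(\xi_2,\xi_3)$ and $\zeta'=(\zeta_2,\zeta_3)$. By \eqref{D}, $\zeta'$ does not depend on $\xi_1$, and
\[
\int_\R\frac{d\xi_1}{|\zeta|^2}=\frac{\pi\ka_1}{|\Theta_{11}|\,|\zeta'|},\qquad
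|\ka_2\xi_2\xi_3|^{1/2}\le\ka_2|\xi_2|+|\xi_3|\le C|\zeta'| .
\]
The $L^1$ bounds in Lemma \ref{tame} give $(1+|\xi|)^{m+4}|\hat g(\xi)|\le C_m\|f\|_{H^{m+4}}$. Consequently,
\begin{align*}
\|V\|_{W^{m,\infty}}&\le C_m\frac{\ka_2}{\ka_1}\int_{\R^3}\frac{(1+|\xi|)^{m+1}|\hat g(\xi)|}{|\zeta|^2}\,d\xi\\
&\le C_m\ka_2^{1/2}\|f\|_{H^{m+4}}\int_{\R^2}\frac{d\xi'}{(1+|\xi'|)^3|\xi_2\xi_3|^{1/2}} .
\end{align*}
The last integral is finite, and \eqref{decay} follows.

Next, let $\phi$ be the Newtonian potential of $h$ in the variable $z$. Taking the Fourier transform in $z'=(z_2,z_3)$ only, we have
\[
\wt\phi(z_1,\zeta')=-\int_\R\frac{e^{-|\zeta'||z_1-w|}}{2|\zeta'|}\,\wt h(w,\zeta')\,dw .
\]
Thus $|\wt{D_j\phi}(z_1,\zeta')|\le\frac12\int|\wt h(w,\zeta')|\,dw$ for $j=1,2,3$. By the Plancherel theorem and the Minkowski inequality,
\[
\|D\phi\|_{L^\infty_{z_1}L^2_{z'}}\le C\|h\|_{L^1_{z_1}L^2_{z'}} .
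\]
For fixed $z_1$, the map $z'\mapsto(a_2,a_3)$ is affine, and its Jacobian does not depend on $z_1$. Moreover, $z_1=\ka_1a_1/\Theta_{11}$. Hence
\begin{equation}\label{pot}
\|D\phi\|_{L^\infty L^2}\le C\ka_1\|h\|_{L^1L^2}.
\end{equation}
On the other hand, \eqref{D} and \eqref{sys} imply
\[
|\pa^\al V|\le C(\ka_1^{-1}+\ka_2)|D\pa^\al\psi|\le C\ka_1^{-1}|D\pa^\al\psi| .
\]
Taking $\phi=\pa^\al\psi$ in \eqref{pot} proves \eqref{trace}.

Finally, \eqref{diff} and \eqref{L2} give $\|g-g'\|_{L^2}\le C\|f-f'\|_{L^2}$. Since
\[
g-g'=f-f'-\bigl(U(g,g')-I\bigr):\cR_\ka(g-g'),
\]
we get $\|g-g'\|_*\le C\|f-f'\|_{L^2}$ from \eqref{prod}. Applying \eqref{pot} to $\psi-\psi'$ yields \eqref{lip}.
\end{proof}

\section{The propagation of regularity}

From now on, $\delta\le\delta_1$ and $\ka=\ka(t)$. We use the following norm, which is equivalent to that of $H^m$:
\[
E_m(f)=\Bigl(\|f\|_{L^2}^2+\sum_{|\al|=m}\|\pa^\al f\|_{L^2}^2\Bigr)^{1/2}.
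\]

\begin{prop}\label{high}
There is $\Lambda_0>0$, depending only on $A,\ell_\pm,R,F$, with the following property. Let $f,\wt f\in C(\R^+;H^\infty)$ satisfy \eqref{class} at all times, with $\|f(t)\|_{L^2}=\|\wt f(t)\|_{L^2}=\|f_0\|_{L^2}$. Let $V$ be the velocity of $f$, and suppose that $\pa_t\wt f+V\cdot\na\wt f=0$. Then, for every $m\ge5$,
\begin{equation}\label{Em}
\frac d{dt}E_m(\wt f)\le\Lambda_0E_m(f)+\bigl(1+C_m\|V\|_{W^{3,\infty}}\bigr)E_m(\wt f)+C_m\|f_0\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Since $\dv V=0$, the left-hand side is at most the $\ell^2$ norm, over $|\al|=m$, of
\[
\sum_{0<\beta\le\al}\binom\al\beta\|\pa^\beta V\cdot\na\pa^{\al-\beta}\wt f\|_{L^2}.
\]
The terms with $|\beta|\le3$ are bounded by $C_m\|V\|_{W^{3,\infty}}E_m(\wt f)$.

For $4\le|\beta|\le m-1$, we get from \eqref{prod}, \eqref{trace} and \eqref{g} the bound
\[
C_m\|f\|_{H^{|\beta|}}\|\wt f\|_{H^{m-|\beta|+3}} .
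\]
Both indices lie in $[4,m-1]$, and their sum is $4+(m-1)$. By interpolation and \eqref{class}, this product is at most $C_m(\|f\|_{H^{m-1}}+\|\wt f\|_{H^{m-1}})$.

For $\beta=\al$, the binomial coefficient equals one, and the same three inequalities give
\[
\|\pa^\al V\cdot\na\wt f\|_{L^2}\le C\|\pa^\al V\|_{L^\infty L^2}\|\wt f\|_{H^3}\le C\|\pa^\al f\|_{L^2}+C_m\|f\|_{H^{m-1}} .
\]
The $\ell^2$ norm of the first term on the right is at most $CE_m(f)$, with $C$ independent of $m$.

It remains to absorb the terms of order $m-1$. By interpolation and Young's inequality,
\[
C_m\bigl(\|f\|_{H^{m-1}}+\|\wt f\|_{H^{m-1}}\bigr)\le E_m(f)+E_m(\wt f)+C_m'\|f_0\|_{L^2}.
\]
This proves \eqref{Em}, with $\Lambda_0=C+1$.
\end{proof}

\begin{col}\label{gron}
Under the assumptions of Proposition \ref{high}, let $\wt f(0)=f_0$, and let $C_m$ be the constant in \eqref{Em}. Suppose that
\[
\exp\Bigl(C_m\int_0^\infty\|V\|_{W^{3,\infty}}\,dt\Bigr)\le w .
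\]
If $f$ satisfies
\begin{equation}\label{grow}
E_m(f(t))\le2w(1+C_m)E_m(f_0)\,e^{(1+2w\Lambda_0)t}\qquad\text{for all}\ t\ge0,
\end{equation}
then so does $\wt f$.
\end{col}

\begin{proof}
Gronwall's inequality gives
\[
E_m(\wt f(t))\le w(1+C_m)E_m(f_0)\,e^t+w\Lambda_0\int_0^te^{t-\tau}E_m(f(\tau))\,d\tau .
\]
Each of the two terms is at most half of the right-hand side of \eqref{grow}.
\end{proof}

\section{The proof of Theorems \ref{thm1} and \ref{thm2}}

Since $\Lambda_0$ does not depend on $m$, we can fix an integer $s\ge9$ such that
\begin{equation}\label{s}
\theta\,(1+4\Lambda_0)\le\frac\gamma4,\qquad\text{where}\quad\theta=\frac5{s-4}.
\end{equation}
We shall prove all the conclusions of Theorem \ref{thm1} under the assumptions
\begin{equation}\label{small}
\delta\le\delta_1,\qquad\|f_0-F\|_{H^s}\le\frac\eta2,\qquad\mu:=\delta^{1/2}\|f_0\|_{H^s}^\theta\le\mu_0,
\end{equation}
where $\mu_0>0$ depends only on $A,\ell_\pm,R,F$. Theorem \ref{thm1} follows by taking $\eta_0=\eta/2$ and $\delta_0$ small. Theorem \ref{thm2} follows by taking $F=0$, $\delta=\delta_1=1$ and $\eta_0$ small.

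\begin{proof}[Proof of the existence part]
Let $f^0(t)=f_0$. Given $f^n$, let $V^n$ be its velocity, and let $f^{n+1}$ solve
\[
\pa_tf^{n+1}+V^n\cdot\na f^{n+1}=0,\qquad f^{n+1}|_{t=0}=f_0 .
\]
We claim that each $f^n$ belongs to $C(\R^+;H^\infty)$, has the same $L^2$ norm as $f_0$, and satisfies \eqref{class} as well as \eqref{grow} with $m=s$ and $w=2$. This is clear for $n=0$. Assume it for some $n$.

By Remark \ref{time} and \eqref{decay}, the divergence-free field $V^n$ is continuous in time and smooth in space, with bounded derivatives. So $f^{n+1}\in C(\R^+;H^\infty)$ is well defined, and its $L^2$ norm is conserved. By interpolation and \eqref{s},
\[
\|f^n(t)\|_{H^9}\le\|f^n(t)\|_{H^4}^{1-\theta}\|f^n(t)\|_{H^s}^\theta\le C_s\|f_0\|_{H^s}^\theta\,e^{\gamma t/4}.
\]
As $\ka_2=\delta e^{-\gamma t}$, we deduce from \eqref{decay} that
\begin{equation}\label{L1}
\int_0^\infty\|V^n(t)\|_{W^{5,\infty}}\,dt\le C_s\,\mu\int_0^\infty e^{-\gamma t/4}\,dt\le C_s'\,\mu .
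\end{equation}
If $\mu_0$ is small, the left-hand side is at most one, so that $\Supp f^{n+1}(t)\subset B_{R+1}$. The usual energy estimate and \eqref{L1} also give $\|f^{n+1}(t)\|_{H^5}\le2\|f_0\|_{H^5}$. Integrating the equation in time, we obtain
\[
\|f^{n+1}(t)-f_0\|_{H^4}\le C\|f_0\|_{H^5}\int_0^\infty\|V^n\|_{W^{4,\infty}}\,d\tau\le C_s\,\mu\,\bigl(1+\|F\|_{H^5}\bigr).
\]
Hence, for small $\mu_0$,
\begin{equation}\label{margin}
\|f^{n+1}(t)-F\|_{H^4}\le\frac34\eta ,
\end{equation}
and $f^{n+1}$ satisfies \eqref{class}. After decreasing $\mu_0$ once more, \eqref{L1} allows us to apply Corollary \ref{gron} with $m=s$ and $w=2$. This proves the claim.

For every other $m\ge5$, Corollary \ref{gron} applies with $w=e^{C_m}$. So the sequence is bounded in $C([0,T];H^m)$ for all $m$ and $T$. By \eqref{prod} and \eqref{lip},
\[
\frac d{dt}\|f^{n+1}-f^n\|_{L^2}\le\|(V^n-V^{n-1})\cdot\na f^n\|_{L^2}\le C\|f^n-f^{n-1}\|_{L^2}.
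\]
Therefore $f^n$ converges in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^m)$. By \eqref{lip}, the limit $f$ solves \eqref{sys}, and it inherits \eqref{class}, \eqref{L1} and \eqref{margin}. Remark \ref{time} and the transport equation show, by induction on $k$, that $f$ and $\psi$ are of class $C^k$ in time for all $k$. Finally, \eqref{pinch} is the inequality $K^{-1}I\le I+D^2\psi\le KI$, written in the variable $y$.
\end{proof}

\begin{proof}[Proof of the asymptotic behaviour]
In this part, the implicit constants may depend on $m$ and $f_0$. Using \eqref{Em} with $\wt f=f$, together with \eqref{L1}, we get
\[
\|f(t)\|_{H^m}\lesssim e^{(\Lambda_0+1)t}\qquad\text{for every}\ m .
\]
The rate is independent of $m$, and $f$ is bounded in $H^4$. By interpolation, $\|f(t)\|_{H^m}\lesssim e^{\gamma t/4}$ for every $m$. Then \eqref{decay} shows that $V\in L^1(\R^+;W^{m,\infty})$, so that $f$ is bounded in every $H^m$. Using \eqref{decay} again, we find
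\[
\|\pa_tf(t)\|_{H^m}=\|V\cdot\na f\|_{H^m}\lesssim e^{-\gamma t/2},
\]
which gives \eqref{scat}.

By \eqref{coord}, $e^{-\gamma t}\|\na\rho(t)\|_{L^\infty}$ tends to $\det A\,|\ell_-|\,\|\pa_1f_\infty\|_{L^\infty}$. Since $f_\infty$ has compact support and $\|f_\infty\|_{L^2}=\|f_0\|_{L^2}$, this limit vanishes only if $f_0=0$.
\end{proof}

\begin{proof}[Proof of the uniqueness part]
Let $f'$ correspond to another solution on $[0,T]$ with the same data, and suppose that $f'=f$ on $[0,t_0]$ for some $t_0\in[0,T)$. By \eqref{margin} and continuity, $\|f'(t)-F\|_{H^4}\le\eta$ on an interval $[t_0,t_1]$ with $t_1>t_0$. On this interval, the maximum principle shows that the potential of $f'$ is the one given by Proposition \ref{ell}. So \eqref{lip} holds, with $R$ enlarged to contain the support of $f'$. From
\[
\pa_t(f-f')+V'\cdot\na(f-f')=-(V-V')\cdot\na f
\]
and \eqref{prod}, we infer that $\frac d{dt}\|f-f'\|_{L^2}\lesssim\|f-f'\|_{L^2}$. Hence $f'=f$ on $[t_0,t_1]$, and by connectedness on $[0,T]$. The potentials then agree as well.
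\end{proof}

\section{Proof of Corollary \ref{col1}}

By \eqref{pinch}, $\na\Psi(t,\cdot)$ is a diffeomorphism of $\R^3$. Its inverse is $\na P(t,\cdot)$, where $P$ is the Legendre transform of $\Psi$. Thus $P$ is smooth, and $K^{-1}A^{-1}\le\na^2P\le KA^{-1}$.

Let $Y(t,y)$ be the flow of the smooth, Lipschitz, divergence-free field $J(y-\na\Psi)$, and set $X(t,y)=\na\Psi(t,Y(t,y))$. Then $X(t,\cdot)$ is a diffeomorphism, with Jacobian
\[
\det\na_yX=\rho(t,Y(t,y))=\rho_0(y).
\]
Define $u$ by $\pa_tX=u(t,X)$. As the Jacobian does not depend on $t$, we have $\dv u=0$. Differentiating the identity $\na P(t,X)=Y$ in time gives
\[
\bigl(\pa_t\na P+(u\cdot\na)\na P\bigr)(t,X)=J(Y-X)=J\bigl(\na P(t,X)-X\bigr),
\]
which is \eqref{SG}. \qed

\appendix
\section{The planar Monge--Amp\`ere equation}

We use the following special case of the existence theorem of Bao, Li and Zhang \cite{BLZ}. The asymptotic behaviour of entire solutions was determined by Caffarelli and Li \cite{CL}.

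\begin{thm}\label{thmA}
Let $\varphi\in C_c^\infty(\R^2)$ with $\varphi>-1$. Then $\det\na^2w=1+\varphi$ has a convex generalized solution on $\R^2$ such that $w(z)=\frac12|z|^2+O(\log|z|)$ as $|z|\to\infty$.
\end{thm}

\begin{prop}\label{propA}
This solution is smooth, and $\na^2w$ is positive definite. Moreover, $G=\Delta w-2$ belongs to $H^\infty(\R^2)$, and $\na^2w=I+\na^2\Delta^{-1}G$.
\end{prop}

\begin{proof}
In the plane, a convex generalized solution with a smooth positive density is strictly convex and smooth; see \cite{Fig1}. Its Hessian is then positive definite, by the equation. For $|z_0|=r$ large and $|x|\le\frac12$, let
\[
w_r(x)=r^{-2}\Bigl(w(z_0+rx)-\frac12|z_0|^2-r\,z_0\cdot x\Bigr).
\]
Then $\det\na^2w_r=1$, and $w_r(x)=\frac12|x|^2+O(r^{-2}\log r)$. The interior estimates for the Monge--Amp\`ere equation \cite{Fig1} bound all the derivatives of $w_r$ on $|x|\le\frac14$, uniformly in $r$. Hence $w_r-\frac12|x|^2$ solves a linear uniformly elliptic equation with uniformly smooth coefficients. By the Schauder estimates, all its derivatives at the origin are $O(r^{-2}\log r)$. This means that
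\[
\na^j\Bigl(w-\frac12|z|^2\Bigr)=O\bigl(|z|^{-j}\log|z|\bigr)\qquad\text{for every}\ j\ge2,
\]
so that $\na^2w-I\in H^\infty(\R^2)$. Finally, $\na^2w-I-\na^2\Delta^{-1}G$ is harmonic and square integrable, and therefore vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDF1} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case, {\it Comm. Partial Differential Equations} {\bf 37} (2012), 2209--2227.

\bibitem{ACDF2} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, A global existence result for the semigeostrophic equations in three dimensional convex domains, {\it Discrete Contin. Dyn. Syst.} {\bf 34} (2014), 1251--1268.

\bibitem{Arm} V. Armegioiu, The semigeostrophic--Euler limit via perturbative Monge--Amp\`ere estimates, arXiv:2601.04797.

\bibitem{BLZ} J. Bao, H. Li and L. Zhang, Global solutions and exterior Dirichlet problem for Monge--Amp\`ere equation in $\R^2$, {\it Differential Integral Equations} {\bf 29} (2016), 563--582.

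\bibitem{BM} J. Bedrossian and N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 122} (2015), 195--300.

\bibitem{BB} J.-D. Benamou and Y. Brenier, Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem, {\it SIAM J. Appl. Math.} {\bf 58} (1998), 1450--1461.

\bibitem{BT} C. H. Bishop and A. J. Thorpe, Frontal wave stability during moist deformation frontogenesis. Part I: Linear wave dynamics, {\it J. Atmos. Sci.} {\bf 51} (1994), 852--873.

\bibitem{CL} L. Caffarelli and Y. Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, {\it Comm. Pure Appl. Math.} {\bf 56} (2003), 549--583.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier--Stokes equations, slowly varying in one direction, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 2859--2873.

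\bibitem{CCF} J. Cheng, M. Cullen and M. Feldman, Semi-geostrophic system with variable Coriolis parameter, arXiv:1608.05818.

\bibitem{Cul} M. J. P. Cullen, {\it A Mathematical Theory of Large-Scale Atmosphere/Ocean Flow}, Imperial College Press, 2006.

\bibitem{CF} M. Cullen and M. Feldman, Lagrangian solutions of semigeostrophic equations in physical space, {\it SIAM J. Math. Anal.} {\bf 37} (2006), 1371--1395.

\bibitem{DK} H. Dong and N. V. Krylov, Second-order elliptic and parabolic equations with $B(\R^2,VMO)$ coefficients, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 6477--6494.

\bibitem{DHJS} D. G. Dritschel, P. H. Haynes, M. N. Juckes and T. G. Shepherd, The stability of a two-dimensional vorticity filament under uniform strain, {\it J. Fluid Mech.} {\bf 230} (1991), 647--665.

\bibitem{Fig1} A. Figalli, {\it The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

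\bibitem{Fig2} A. Figalli, Global existence for the semigeostrophic equations via Sobolev estimates for Monge--Amp\`ere, in {\it Partial Differential Equations and Geometric Measure Theory}, Lecture Notes in Math. {\bf 2211}, Springer, 2018, 1--42.

\bibitem{FJM} A. Figalli, Y. Jhaveri and C. Mooney, Nonlinear bounds in H\"older spaces for the Monge--Amp\`ere equation, {\it J. Funct. Anal.} {\bf 270} (2016), 3808--3827.

\bibitem{Hos} B. J. Hoskins, The geostrophic momentum approximation and the semi-geostrophic equations, {\it J. Atmos. Sci.} {\bf 32} (1975), 233--242.

\bibitem{HB} B. J. Hoskins and F. P. Bretherton, Atmospheric frontogenesis models: mathematical formulation and solution, {\it J. Atmos. Sci.} {\bf 29} (1972), 11--37.

\bibitem{Loe} G. Loeper, A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system, {\it SIAM J. Math. Anal.} {\bf 38} (2006), 795--823.

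\bibitem{pre} Long time existence of smooth solutions to semigeostrophic equations on a torus, preprint, arXiv:1502.07665.

\bibitem{MO} R. J. McCann and A. M. Oberman, Exact semi-geostrophic flows in an elliptical ocean basin, {\it Nonlinearity} {\bf 17} (2004), 1891--1922.

\bibitem{MS} C. Mooney and A. Sen, Regularity theory for the equation $\det(D^2u)=f(u)$ in two dimensions, arXiv:2611.06978.

\bibitem{Tal} G. Talenti, Equazioni lineari ellittiche in due variabili, {\it Matematiche (Catania)} {\bf 21} (1966), 339--376.

\end{thebibliography}

\end{document}
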